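# Farber–Levine pairings and handles on Seifert hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathbb Z$-torsion of the Alexander module of a 2-knot carries the Farber–Levine pairing. Which pairings occur? Levine answered the corresponding question in all even dimensions $\ge4$, and dimension 2 was left open. We prove that every pairing occurs for a smooth fibered 2-knot in $S^4$ once a hyperbolic pairing is added, whose order can be taken prime to any given integer. Hence the double concordance group of 2-knots maps onto the group of pairings modulo hyperbolic ones. For every $n$ we determine exactly the pairings of $n$-twist-spun knots. We also give a pairing on $(\mathbb Z/457)^2$ which occurs for no fibered 2-knot.

## 1. Definitions

Knots are smooth and oriented. Put $\Lambda=\mathbb Z[t,t^{-1}]$, $\bar t=t^{-1}$ and $R_n=\Lambda/(t^n-1)$. Let $\Phi_e$ be the $e$-th cyclotomic polynomial, so that $\Lambda/\Phi_e=\mathbb Z[\zeta_e]$. The number 1 is not counted as a prime power. We write $\operatorname{Fitt}(A)$ for the zeroth Fitting ideal of a $\Lambda$-module $A$.

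A *knot module* is a finitely generated $\Lambda$-module on which $t-1$ is bijective. Its submodules and quotients are knot modules.

A *form* is a finite knot module $T$ with a nonsingular symmetric pairing $\lambda:T\times T\to\mathbb Q/\mathbb Z$ such that $\lambda(tx,ty)=\lambda(x,y)$. Orthogonal sum is written $\perp$. A submodule $I$ with $I=I^\perp$ is a *Lagrangian*. A form is *hyperbolic* if it is the direct sum of two Lagrangians.

The *Alexander module* of a 2-knot $K\subset S^4$ is the first homology of the infinite cyclic cover of its exterior. Its $\mathbb Z$-torsion submodule is a form $FL(K)$, the *Farber–Levine pairing* [5], [9]. If $K$ is fibered, with closed fiber $Y$ and monodromy $\varphi$, then $FL(K)$ is the linking form on the torsion of $H_1(Y)$, with $t=\varphi_*$.

By Zeeman [17], the $n$-twist spin of a 1-knot $k$ is a fibered 2-knot in $S^4$. Its closed fiber is the $n$-fold cyclic branched cover of $k$, and its monodromy is the covering translation.

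## 2. Open problems

Levine [9] realized every pairing of the appropriate symmetry by a $2q$-knot when $q\ge2$. His realization theorems exclude $\mathbb Z$-torsion in the first module, which is where the pairing of a 2-knot lives. Kawauchi [6] realized every knot module by a knotted surface of large genus. See [2] for a survey.

**Problem 2.1** Is every form isomorphic to $FL(K)$ for a 2-knot $K$?

**Problem 2.1.1** Is every form isomorphic to $FL(K)$ for a fibered 2-knot $K$?

If $K$ is doubly slice, then $FL(K)$ is hyperbolic (Stoltzfus [14]; see also [13]). So $FL$ induces a homomorphism
$$\{\text{2-knots}\}/\{\text{doubly slice 2-knots}\}\longrightarrow\{\text{forms}\}/\{\text{hyperbolic forms}\}.$$
Its analogues in even dimensions $\ge4$ are onto by Levine's theorem.

**Problem 2.2** Is this homomorphism onto?

## 3. Our problems

Ogasa [11], building on Kervaire [7], simplifies a Seifert hypersurface by *multiple handles*. He attaches 4-dimensional 2-handles to the hypersurface, each lying inside a 5-dimensional handle attached to the ambient manifold. Only afterwards is the new ambient manifold identified.

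Our construction resembles this one run backwards. Start from the trivial 2-knot, fibered by 3-balls, with monodromy a rotation of order $n$. Attach 2-handles to the fiber along an invariant framed link. Each free orbit of handles sweeps out a 5-dimensional handle $D^2\times D^2\times S^1$ attached to the ambient manifold. If the quotient link is a $\pm1$-framed unlink, Zeeman's theorem identifies the result as an $n$-twist-spun knot in $S^4$. This leads to the following problem.

**Problem 3.1** Given $n$, which forms are the pairings of $n$-twist-spun knots? Equivalently, which equivariant linking forms occur on $n$-fold cyclic branched covers of 1-knots?

The closest earlier works are those of Davis [3], on branched covers of prime degree, and Strickland [15], on finite simple twist-spun knots of high dimension. The use of ideal classes in this question is not new; see [3]. In both works the homology of the branched cover is finite.

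Finite homology has a square presentation over $R_n$, so it is cohomologically trivial for $\mathbb Z/n$. Many forms have this property for no $n$. One is the hyperbolic form on $(\Lambda/(3,(t+1)^2))^2$. We reach such forms by using degenerate linking matrices.

## 4. Main results

**Theorem 4.1** *Let $T$ be a form, let $n\ge2$ satisfy $t^n=1$ on $T$, and let $N\ge1$. There are a hyperbolic form $T'$ of order prime to $N$ and an $n$-twist-spun knot $K$ with $FL(K)\cong T\perp T'$.*

This answers Problem 2.2.

**Theorem 4.1.1** *The homomorphism of Problem 2.2 is onto.*

The next theorem answers Problem 3.1.

**Theorem 4.2** *Let $n\ge2$. A form $T$ is the pairing of an $n$-twist-spun knot if and only if $t^n=1$ on $T$ and*

$(*)$ *the ideal $\operatorname{Fitt}(T)R_d$ is principal for every prime power $d$ dividing $n$.*

The last two theorems answer Problem 2.1.1 in the negative. They also show that $T'$ cannot be omitted from Theorem 4.1.

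**Theorem 4.3** *If $T=FL(K)$ for a fibered 2-knot $K$, then $\operatorname{Fitt}(T)\mathbb Z[\zeta_d]$ is principal for every prime power $d$.*

**Theorem 4.3.1** *Let $T=\mathbb F_{457^2}$, let $t$ be multiplication by an element of order 229, and let $\lambda(x,y)=\operatorname{Tr}(xy^{457})/457$. This form is the pairing of no fibered 2-knot.*

Note. Problem 2.1 is answered here only up to a hyperbolic summand. We do not know whether a non-fibered 2-knot realizes the form of Theorem 4.3.1.

## 5. Proof of Theorems 4.1 and 4.2

Fix $n$ and put $R=R_n$. A *lattice* is an $R$-module $L$, free of finite rank over $\mathbb Z$, with a symmetric $t$-invariant pairing $b:L\times L\to\mathbb Z$. If $b$ is nondegenerate, let $L^\#\subset L\otimes\mathbb Q$ be the dual lattice, and give $D(L)=L^\#/L$ the pairing $b\bmod\mathbb Z$. In general put $D(L)=D(L/\operatorname{rad}L)$. This is the torsion subgroup of $\operatorname{coker}(L\to L^*)$. We use the same terms over $\mathbb Z_p$.

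A Hermitian $m\times m$ matrix $H$ over $\Lambda$ defines a lattice $\langle H\rangle$ on $R^m$ by
$$\sum_{k\bmod n}b(e_i,t^ke_j)\,t^k=H_{ij}\quad\text{in }R.$$
If $\det H(1)=\pm1$, we call it a *handle lattice*. A lattice $L$ is a handle lattice exactly when the following hold.

- (H1) $L$ is free over $R$.
- (H2) $\operatorname{coker}(L\to L^*)$ is a knot module.
- (H3) If $n$ is even, then $b(x,t^{n/2}x)$ is even for all $x$.

Indeed, (H3) says that the matrix over $R$ lifts to a Hermitian matrix $H$ over $\Lambda$, and (H2) says that $\operatorname{coker}H(1)=0$.

**Lemma 1** *If $L$ is a handle lattice, then $D(L)$ is the pairing of an $n$-twist-spun knot.*

**Proof of Lemma 1** Write $L=\langle H\rangle$. Adding $\langle1\rangle\perp\langle-1\rangle$ does not change $D(L)$. Odd indefinite unimodular forms over $\mathbb Z$ are diagonalizable, so we may assume that $H(1)$ is diagonal.

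We realize $H$ by the surgery method of [8]. Take an unknot $O\subset S^3$ and an unlink $c_1,\dots,c_m$ split from $O$, with framings $H_{ii}(1)$. Band-sum the three components of a small copy of the Borromean rings with $c_i$, $c_j$ and $O$, where $i=j$ is allowed. Then $O$ is still unknotted and the $c_i$ still form an unlink.

In the infinite cyclic cover of $S^3-O$, this move adds $\pm t^k(t-1)$ to the $(i,j)$ entry of the equivariant linking matrix, and the conjugate to the $(j,i)$ entry. The orientations and the winding of a band around $O$ give any sign and any $k$. The matrix $H-H(1)$ is a sum of such changes. So we can make the linking matrix equal to $H$.

The $n$-fold cover of $S^3$ branched over $O$ is $S^3$, with a rotation $\tau$. The $c_i$ lift to an invariant framed link with linking matrix $b$. Attach 2-handles along this link as in §3. We obtain a 3-manifold $Y$ on which $\tau$ acts. We have $H_1(Y)=\operatorname{coker}(L\to L^*)$, and the linking form is $D(L)$ up to sign.

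The quotient $Y/\tau$ is surgery on a $\pm1$-framed unlink, so it is $S^3$. Hence $Y$ is the $n$-fold branched cover of a 1-knot. Its $n$-twist spin, with suitable orientations, is the required knot. ∎

Let $g$ be the product of the $\Phi_e$ with $e\mid n$ and $e$ equal to 1 or a prime power. Put $R'=\Lambda/g$. A maximal ideal containing two factors of $g$ contains $t-1$. So $R'$ is locally a discrete valuation ring at maximal ideals not containing $t-1$.

For a finite knot module $T$, the ideal $\operatorname{Fitt}(T)R'$ is therefore invertible. Let $[T]$ be its class in the finite group $\operatorname{Pic}R'$. This class is additive under direct sum.

**Claim 2** *For a form $T$, condition $(*)$ holds if and only if $[T]=0$. In that case $\operatorname{Fitt}(T)R'$ has a generator $\Delta\in\Lambda$ with $\bar\Delta=\Delta$ and $\Delta(1)=1$.*

**Proof of Claim 2** Clearly $[T]=0$ implies $(*)$. Assume $(*)$, and let $d$ run over the maximal prime power divisors of $n$. Choose a generator $x$ of $\operatorname{Fitt}(T)R_d$. Then $x(1)=\pm1$, and we take $x(1)=1$.

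The cokernel of $t^d-1$ on $T$ is dual to the kernel, and the two have the same composition factors. So the ideal is self-conjugate. Thus $\bar x=ux$ with $u\bar u=1$. The constant coefficient of $u\bar u$ is the sum of the squares of the coefficients of $u$, and $u(1)=1$. Hence $u=t^j$.

So the coefficients of $x$ are invariant under a reflection of $\mathbb Z/d$. As $x(1)$ is odd, exactly one fixed point of the reflection has an odd coefficient. Move that point to 0 by a power of $t$. Then $x$ lifts to $\Delta_d=\bar\Delta_d\in\Lambda$.

The polynomials $\nu_d=(t^d-1)/(t-1)$ are pairwise comaximal. Choose $\epsilon_d$ congruent to 1 modulo $\nu_d$ and to 0 modulo the others. Put
$$\Delta=1+\sum_d\epsilon_d\bar\epsilon_d(\Delta_d-1).$$
Then $\Delta\equiv\Delta_d$ modulo $t^d-1$. So $\Delta$ generates $\operatorname{Fitt}(T)R'$ at every maximal ideal. ∎

**Lemma 3** *The pairing $T$ of an $n$-twist-spun knot satisfies $t^n=1$ and $(*)$.*

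**Proof of Lemma 3** The Alexander module is $A=A_k/(t^n-1)A_k$, where $A_k$ is the module of a 1-knot and has a square presentation. Let $d\mid n$ be a power of a prime $\ell$. Then $\operatorname{Fitt}(A)R_d$ is principal.

Since $t^d-1\equiv(t-1)^d\pmod\ell$, the group $A\otimes R_d$ is finite of order prime to $\ell$. Hence $t^d-1$ is injective on the free abelian group $A/T$, and
$$0\to T\otimes R_d\to A\otimes R_d\to(A/T)\otimes R_d\to0$$
is exact. The three Fitting ideals are invertible, and the middle one is the product of the others. The last is generated by the characteristic polynomial of $t$ on $A/T$. So the first is principal. ∎

We now construct lattices one prime at a time. Let $n=n_0p^a$ with $p\nmid n_0$. Write $R\otimes\mathbb Z_p=R^0\times R^1$, where $R^0$ is the local factor at $(p,t-1)$. In $R^1$ the element $z=(1-t)^{-1}$ exists, and $z+\bar z=1$. Put $P_i=R^1/(t^{n_0p^i}-1)$ for $0\le i\le a$.

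**Lemma 4** *Let $T$ be a $p$-primary form with $t^n=1$. Then $T\cong D(L)$ for a nondegenerate $\mathbb Z_p$-lattice $L$ whose underlying module is a direct sum of modules $P_i$.*

We use permutation resolutions, a method which goes back to Endo and Miyata [4]. We need the following theorem [16, Theorem A].

> Let $G$ be a finite cyclic $p$-group, and let $L$ be a $\mathbb Z_p[G]$-module, free of finite rank over $\mathbb Z_p$. If $H^1(C;L)=0$ for every subgroup $C\subset G$, then $L$ is a permutation module.

**Proof of Lemma 4** Note that $T$ is an $R^1$-module. Let $\mathcal P$ be the class of $R^1$-modules which are direct summands of finitely generated permutation $\mathbb Z_p[\mathbb Z/n]$-modules. It is closed under duals. By the Krull–Schmidt theorem, its members are the sums of the modules $\epsilon P_i$, where $\epsilon$ is a primitive idempotent of $R^1$.

Put $G=\langle t^{n_0}\rangle$. Call $f:Q\to T$ a *cover* if $Q\in\mathcal P$ and $Q^C\to T^C$ is onto for every subgroup $C\subset G$. Maps from $P_i$ correspond to elements fixed by $t^{n_0p^i}$. So covers exist, and every map from a member of $\mathcal P$ to $T$ factors through any cover.

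Take a cover $f$ of least rank. Then every endomorphism $\alpha$ of $Q$ with $f\alpha=f$ is invertible. Indeed, Fitting's lemma gives $Q=Q'\oplus Q''$, with $\alpha$ invertible on $Q'$ and topologically nilpotent on $Q''$. Then $f(Q'')=0$, so $Q'$ is a cover and $Q''=0$.

Put $L=\ker f$. Since $H^1(C;Q)=0$ and $f$ is a cover, $H^1(C;L)=0$ for all $C$. So $L$ is a permutation module for $G$. The index of $G$ is prime to $p$, so $L$ is a summand of the module induced from its restriction to $G$. Hence $L\in\mathcal P$.

The module $Q\otimes_{\mathbb Z_p}Q$ is a summand of a permutation module. So $\lambda(fx,fy)$ lifts to an invariant bilinear map $\beta_0:Q\times Q\to\mathbb Q_p$. Since $z+\bar z=1$,
$$\beta(x,y)=\beta_0(zx,y)+\beta_0(zy,x)$$
is a symmetric invariant lift. It is integral on $Q\times L$, so it defines $\psi:Q\to L^*$.

Define $\pi:L^*\to T$ by $\lambda(\pi\xi,fy)=\xi(y)\bmod\mathbb Z_p$, where $\xi$ is extended $\mathbb Q_p$-linearly. Then $\pi\psi=f$. Since $L^*\in\mathcal P$, we have $\pi=f\sigma$ for some $\sigma$. So $\sigma\psi$ is invertible. The ranks agree, so $\psi$ is an isomorphism. Thus $(L,\beta)$ is nondegenerate, $L^\#=Q$, and $D(L)\cong T$.

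It remains to adjust the module. For fixed $\epsilon$, the sets of irreducible constituents of $\epsilon P_i\otimes\mathbb Q_p$ increase strictly with $i$. For different $\epsilon$ they are disjoint. So the self-dual representation $L\otimes\mathbb Q_p$ determines the multiplicities in $L$, and $\epsilon P_i$ and $\bar\epsilon P_i$ occur equally often.

The modules $\epsilon P_i$ with $\epsilon=\bar\epsilon$, and $(\epsilon+\bar\epsilon)P_i$ with $\epsilon\ne\bar\epsilon$, are orthogonal summands of the standard unimodular lattice $\mathbb Z_p[\mathbb Z/n_0p^i]$. Add copies of them until the multiplicities are independent of $\epsilon$. ∎

Let $h$ be a product of distinct $\Phi_e$, where $e\mid n$ and $e$ is neither 1 nor a prime power. Then $\tilde h=t^{-(\deg h)/2}h$ is self-conjugate and $\tilde h(1)=1$. The handle lattice $\langle\tilde h\rangle$ has torsion-free cokernel $\Lambda/h$. So $D\langle\tilde h\rangle=0$, and its nondegenerate quotient $\Lambda/((t^n-1)/h)$ is unimodular.

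From now on $T$ is a form with $t^n=1$, and $N$ is a multiple of $2n|T|$.

**Lemma 5** *There is a handle lattice $F$ with $D(F)\cong T\perp S$, where $|S|$ is prime to $N$.*

**Proof of Lemma 5** By taking orthogonal sums we may assume that $T$ is $p$-primary. Take $(L,\beta)$ from Lemma 4, with $L=P_{i_1}\oplus\dots\oplus P_{i_m}$. Put
$$g_i=\operatorname{lcm}(t^{n_0p^i}-1,\ t^{p^a}-1),\qquad h_i=(t^n-1)/g_i,\qquad J=\bigoplus_j\Lambda/g_{i_j}.$$
Each $h_i$ is a polynomial of the kind just considered. So $\operatorname{diag}(\tilde h_{i_j})$ defines a unimodular pairing $b_0$ on $J$. The $R^1$-part of $J\otimes\mathbb Z_p$ is $L$. It is orthogonal to the $R^0$-part for every invariant pairing.

For an invariant bilinear map $c:J\times J\to\mathbb Z$, put
$$b_c(x,y)=b_0(x,y)+c((1-t)x,y)+c((1-t)y,x).$$
The pullback of $b_c$ to $R^m$ is $\langle H\rangle$ for a Hermitian matrix $H$ with $H(1)$ the identity. So it is a handle lattice.

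Over $\mathbb Z_p$, let $c_p(x,y)=(\beta-b_0)(z^2x,y)$ on $L$, and let $c_p=0$ on the $R^0$-part. Then $b_{c_p}$ equals $\beta$ on $L$ and is unimodular on the $R^0$-part.

The invariant bilinear maps over $\mathbb Z_p$ form the $p$-completion of those over $\mathbb Z$. So we can choose $c$ close to $c_p$ and divisible by every other prime factor of $N$. Then $b_c$ is unimodular at those other primes. A sufficiently small change of a nondegenerate $p$-adic pairing changes neither the dual lattice nor the pairing on $D$. Hence the $p$-part of $D(J,b_c)$ is $T$. ∎

We next remove $S$. Call a maximal ideal $\mathfrak q$ of $R$ *good* if $N\notin\mathfrak q$. A good ideal contains exactly one $\Phi_e$ with $e\mid n$, and we call $e$ its *level*. The ring $R_{\mathfrak q}$ is a discrete valuation ring. A good ideal of level $\ge3$ is *inert* if $\bar{\mathfrak q}=\mathfrak q$, and *split* otherwise.

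$(\dagger)$ Suppose that every maximal ideal containing $x\in\Lambda$ and $g$ is good. Then we can add a multiple of $g$ to $x$ so that every maximal ideal of $R$ containing $x$ is good. If $x=\bar x$, this can be preserved.

To see this, consider the finitely many maximal ideals which are not good. Choose $y$ congruent to 1 at those containing $x$, and to 0 at the others. Add $g\bar gy$ to $x$, or $g\bar gy\bar y$ in the self-conjugate case.

**Lemma 6** *Let $F$ be a handle lattice with $D(F)=T\perp S$, where $|S|$ is prime to $N$. If $S$ has a Lagrangian $I$ with $[I]=0$, then $T\cong D(F_1)$ for a handle lattice $F_1$.*

**Proof of Lemma 6** Add $\langle\tilde h\rangle$ to $F$, where $h=(t^n-1)/g$. Now $\operatorname{rad}F$ is nonzero at every good ideal not containing $g$.

Put $L=F/\operatorname{rad}F$, and let $L_1\subset L^\#$ be the preimage of $I$. Then $L_1$ is a lattice and $D(L_1)=I^\perp/I\cong T$. Choose a generator $x\in\Lambda$ of $\operatorname{Fitt}(I)R'$, adjusted by $(\dagger)$.

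We define $F_1\subset F\otimes\mathbb Q$ by changing $F$ at finitely many good ideals. At a good $\mathfrak q$, split $F_{\mathfrak q}=(\operatorname{rad}F)_{\mathfrak q}\oplus L_{\mathfrak q}$ and replace $L_{\mathfrak q}$ by $(L_1)_{\mathfrak q}$. If $g\in\mathfrak q$, this multiplies the top exterior power by $x^{-1}$. If $g\notin\mathfrak q$, rescale one basis vector of the radical to obtain the same effect.

Then $F_1$ is projective of constant rank, and its top exterior power is free. As $R$ has dimension one, $F_1$ is free by Serre's splitting theorem. It maps onto $L_1$, so $b$ is integral on $F_1$ and $D(F_1)\cong T$. It agrees with $F$ at all maximal ideals containing $2$ or $t-1$. So (H2) and (H3) hold. ∎

**Lemma 7**

(1) *For each inert $\mathfrak q$ there is $\Delta=\bar\Delta\in\Lambda$ with $\Delta(1)=1$ and $\Delta R=\mathfrak q\mathfrak r\bar{\mathfrak r}$, where $\mathfrak r$ is split and has the same level as $\mathfrak q$.*

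(2) *Let $n$ be even. Then $[R/\mathfrak q]=0$ for each good $\mathfrak q$ of level 2. If a form $S$ is supported at such ideals, there is a handle lattice $F$, with $D(F)$ supported at such ideals, such that $S\perp D(F)$ has a Lagrangian.*

**Proof of Lemma 7** (1) Let $e$ be the level. Put $\zeta=\zeta_e$, $\mathcal O^+=\mathbb Z[\zeta+\zeta^{-1}]$ and $w=(t^n-1)/\Phi_e$. Then $w(\zeta)$ divides $n$. So any $\alpha\in\mathcal O^+$ with $\alpha\equiv1\pmod{n^2}$ equals $\Delta(\zeta)$ for some $\Delta=1+w\bar wy$ with $y=\bar y$. As $w$ is a unit modulo $\Delta$, we have $R/\Delta=\mathbb Z[\zeta]/\alpha$.

Let $f$ be a power of $N$ divisible by $n^2$ and by the finite conductor of $\mathbb Q(\zeta)/\mathbb Q(\zeta+\zeta^{-1})$. Let $\mathfrak q_0=\mathfrak q\cap\mathcal O^+$. Every narrow ray class modulo $f$ contains a prime. So there is a prime $\mathfrak r_0$ with $\mathfrak q_0\mathfrak r_0=(\alpha)$, where $\alpha\equiv1\pmod f$ and $\alpha$ is negative at exactly one real place.

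By Artin reciprocity, the symbol of $(\alpha)$ in this quadratic extension is $-1$. So is the symbol of $\mathfrak q_0$. Hence $\mathfrak r_0$ splits, and $\alpha$ gives the required $\Delta$.

(2) For a prime $q\nmid N$ put $\delta_q=t^{-(q-1)/2}(t^q+1)/(t+1)$. Then $\bar\delta_q=\delta_q$ and $\delta_q(1)=1$. The equations $t^q=-1$ and $t^n=1$ imply $t=-1$. So $\delta_qR=(q,t+1)$, which proves the first assertion.

The Witt group of the forms in question is the torsion group $\bigoplus_{q\nmid N}W(\mathbb F_q)$. A form of class zero has a Lagrangian. The classes of the forms $D(F)$ make up a subgroup, and we show that it is the whole group.

If $q\equiv3\pmod4$, then $D\langle\delta_q\rangle$ generates $W(\mathbb F_q)$. If $q\equiv1\pmod4$, choose a prime $r\equiv3\pmod 4$ with $r\nmid N$ such that $\delta_r(-1)=-r$ is not a square modulo $q$. The $q$-parts of $D\langle\delta_q\rangle$ and $D\langle\delta_q\delta_r\rangle$ are the two forms of rank one, which generate $W(\mathbb F_q)$. The $r$-part is cancelled by the previous case. ∎

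**Proof of Theorem 4.2** Necessity is Lemma 3. Assume $(*)$, and take $F$ and $S$ from Lemma 5. By Lemma 1, Lemma 3 and Claim 2, we have $[T]+[S]=0$. So $[S]=0$.

Take $\Delta$ for $S$ from Claim 2, adjust it by $(\dagger)$, and add $\langle\Delta\rangle$ to $F$. Write $T\perp S'$ for the new form. At every good ideal of prime power level, the length of $S'$ is twice that of $S$.

Add lattices from Lemma 7(1) so that $S'$ also has even length at the inert ideals of all other levels. Add one from Lemma 7(2), if $n$ is even, so that the level 2 part has a Lagrangian. There is no level 1 part.

We choose a Lagrangian $I\subset S'$ at the levels $\ge3$ as follows.

- At an inert ideal, take a maximal isotropic submodule $I$. Then $I^\perp/I$ is an anisotropic Hermitian space over a finite field with nontrivial involution. Its dimension is at most one and is even, so it is zero.
- At a split pair $\mathfrak r,\bar{\mathfrak r}$, take a submodule of the $\mathfrak r$-part together with its annihilator in the $\bar{\mathfrak r}$-part. If the level is a prime power, take a submodule of half the length.

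Then $I$ and $S$ have equal length at every good ideal of prime power level $\ge3$. The other ideals contribute nothing to $\operatorname{Pic}R'$. So $[I]=[S]=0$, and Lemmas 6 and 1 give the knot. ∎

**Proof of Theorem 4.1** We may enlarge $N$ to a multiple of $2n|T|$. Take $S$ from Lemma 5, so that $[T]+[S]=0$.

By Lemma 7, $[S]$ lies in the subgroup generated by the classes $[R/\mathfrak r]+[R/\bar{\mathfrak r}]$ with $\mathfrak r$ split. Since $\operatorname{Pic}R'$ is finite, $[S]$ is a sum of such classes. Let $X$ be the direct sum of the corresponding modules $R/\mathfrak r$, and let $T'$ be the hyperbolic form on $X\oplus\operatorname{Hom}(X,\mathbb Q/\mathbb Z)$. Its order is prime to $N$, and $[T\perp T']=0$. Now apply Theorem 4.2. ∎

## 6. Proof of Theorems 4.3 and 4.3.1

Let $d\ge3$ be a power of a prime $\ell$; the case $d=2$ is trivial. Put $\zeta=\zeta_d$ and $\mathcal O=\mathbb Z[\zeta,1/\ell]$. The prime of $\mathbb Z[\zeta]$ over $\ell$ is principal, so the two rings have the same class group. For a power $\omega$ of $\zeta$, the element $\omega-1$ is a unit of $\mathcal O$ if $\omega\ne1$, and $\omega+1$ is a unit if $\omega\neq\pm1$.

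A finitely generated $\mathcal O$-module has a class $\operatorname{cl}$ in $\tilde K_0(\mathcal O)$, additive on exact sequences. It vanishes for finite modules with a square presentation, and for modules obtained from abelian groups by tensoring with $\mathcal O$.

Write $A_\zeta=A\otimes_\Lambda\mathcal O$. Let $A$ be a knot module, finitely generated over $\mathbb Z$, with torsion $T$. As in Lemma 3, $A_\zeta$ is finite and $\operatorname{cl}(A_\zeta)=\operatorname{cl}(T_\zeta)$.

Let $Y$ and $\varphi$ be the closed fiber and monodromy of $K$. We must show $\operatorname{cl}(T_\zeta)=0$. We use geometrization and its standard consequences; see [1].

**Step 1. Reduction to geometric pieces.**

By the Kurosh theorem, $\varphi$ permutes the conjugacy classes of the fundamental groups of the irreducible summands $Y_j$ of $Y$. So $T$ is a direct sum of induced modules, one for each orbit. For an orbit of length $k$, the group $H_1(Y_j)$ is a knot module under $\varphi^k$. Its contribution to $T_\zeta$ comes by extension of scalars from $(Y_j,\varphi^k,\zeta^k)$, and has class zero if $\zeta^k=\pm1$. So we may treat one summand.

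Suppose that the summand is spherical or flat. The odd torsion of its homology is cyclic, so an isometry of the linking form has square one there. The 2-torsion has at most two generators, so its eigenvalues lie in $\mathbb F_4$. Thus only roots of unity of order $\le3$ contribute, and their fields have class number one.

A Sol summand cannot occur. Its group has a characteristic quotient $\mathbb Z$ or $\mathbb Z/2*\mathbb Z/2$, and $t-1$ is not bijective on the abelianization of this quotient.

In the remaining cases the summand is aspherical. The automorphism of its group preserves the fundamental class, since $\varphi$ does. So it is induced by an orientation-preserving diffeomorphism. We rename the data $Y,\varphi,\zeta$.

Take two parallel copies of each JSJ torus, and isotope $\varphi$ to preserve this family. No torus returns to itself with its sides exchanged. The return map $B\in SL_2(\mathbb Z)$ of each torus has finite order, because the JSJ torus either borders a hyperbolic piece or carries two distinct invariant fiber slopes. On each complementary piece, the return map is isotopic to a periodic map or to a map preserving a Seifert fibration.

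**Step 2. The tori.**

The mapping torus $M$ of $\varphi$ has the homology of $S^1\times S^3$. An orbit of $k$ tori sweeps out a connected hypersurface $W\subset M$. The class dual to $W$ vanishes on $W$, while no nonzero class in $H^1(M)$ does. So $W$ separates $M$ into $X$ and $X'$. These are the mapping tori of submanifolds $Z,Z'\subset Y$, say with $a$ and $a'$ components.

Let $\Theta$ be one torus of the orbit. The kernels of the maps from $H_1(W)$, $H_1(X)$ and $H_1(X')$ to $H_1(M)=\mathbb Z$ are
$$C_0=H_1(\Theta)/(B-1),\qquad C=H_1(Z)/(t-1),\qquad C'=H_1(Z')/(t-1).$$
The images are $k\mathbb Z$, $a\mathbb Z$ and $a'\mathbb Z$. Since $H_2(M)=0$, the Mayer–Vietoris sequence gives
$$C_0\cong C\oplus C',\qquad \gcd(a,a')=1,\qquad k=aa'.$$

The kernel of $H_1(\partial Z;\mathbb C)\to H_1(Z;\mathbb C)$ is an invariant Lagrangian for the skew-Hermitian intersection form. So it meets each eigenspace of $\varphi$ in half its dimension. The dimension of the $\eta$-eigenspace is the multiplicity of $\eta^k$ as an eigenvalue of $B$. Hence $B=\pm1$.

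Call the orbit *active* if $\varepsilon=\zeta^k$ is $\pm1$. Otherwise $H_1(\partial Z)_\zeta=0$. For an active orbit, name the sides so that $\ell\nmid a'$. Then $\zeta^a=\varepsilon$. We call $Z$ the *outer side*.

Let $Z_0$ be the component of $Z$ containing $\Theta$. The map $H_1(\partial Z)_\zeta\to H_1(Z)_\zeta$ is $j\otimes\mathcal O$, where
$$j:H_1(\Theta)/(B-\varepsilon)\to H_1(Z_0)/(\varphi^a-\varepsilon)$$
is a homomorphism of abelian groups.

**Claim 8** *The kernel of $j\otimes\mathcal O$ is generated by one class $\gamma\in H_1(\Theta;\mathbb Z)$. If $(\varepsilon,B)=(1,-1)$, we can take $\gamma$ primitive. If $(\varepsilon,B)=(-1,1)$, we can take $\gamma=0$.*

**Proof of Claim 8** Suppose $B=\varepsilon$. The number $\zeta$ is not an eigenvalue on $H_1(Y)$ or $H_2(Y)$. So $H_1(\partial Z)\to H_1(Z)\oplus H_1(Z')$ is an isomorphism on generalized $\zeta$-eigenspaces. The source has dimension two, and each projection has a one-dimensional kernel. Hence $j$ has rank one, and its kernel is cyclic.

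Suppose $(\varepsilon,B)=(1,-1)$. Then $j$ is the projection $(\mathbb Z/2)^2\cong C\oplus C'\to C$. Duality gives $C'\cong H_2(M,X')\cong H^2(X)$, and the torsion of $H^2(X)$ is isomorphic to $C$. So $\ker j$ has order two.

In the last case $\ell=2$, and the source of $j\otimes\mathcal O$ is zero. ∎

**Step 3. Separation of the pieces.**

Call a piece $V$ *inner* if $\omega=\zeta^{k_V}\ne\pm1$, where $k_V$ is the length of its orbit. The pieces of $M$ form a tree, so the $k_V$ have greatest common divisor one. Thus inner pieces exist.

An outer side contains no inner piece, and every torus bordering a piece which is not inner is active. So $Y$ is the union of the inner pieces and of the disjoint outer sides which border them.

Let $A'\subset H_1(Y)$ be the image of the homology of these parts. By Mayer–Vietoris, $H_1(Y)/A'$ is torsion-free, and $A'$ is the sum of the homologies of the parts modulo the relations from the tori. So $\operatorname{cl}(T_\zeta)=\operatorname{cl}(A'_\zeta)$. Step 2 gives an exact sequence
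$$0\to\bigoplus_V U_V\to A'_\zeta\to\bigoplus(\operatorname{coker}j)\otimes\mathcal O\to0.$$
Here $V$ runs over one inner piece from each orbit. If $\psi$ is its return map, then $U_V$ is the quotient of $H_1(V)\otimes\mathcal O$ by $\psi-\omega$ and by one class $\gamma$ for each active orbit in $\partial V$.

The right-hand term has class zero. It remains to show that each finite module $U_V$ has class zero.

**Step 4. Seifert pieces.**

Suppose that $\psi$ preserves a Seifert fibration. It sends the fiber class to plus or minus itself, so this class vanishes in $U_V$. Let $\Sigma$ be the base with discs around the cone points removed, and let $\hat\Sigma$ be the capped surface. Then $U_V$ is the cokernel of $\psi-\omega$ on $U\otimes\mathcal O$, where $U$ is $H_1(\Sigma)$ modulo multiples $\alpha_ib_i$ of the boundary classes, with $\alpha_i\ge0$.

Let $U_0\subset U$ be generated by the $b_i$. Then $U/U_0=H_1(\hat\Sigma)$, whose torsion has order at most two. Since $U_V$ is finite, $\psi-\omega$ is injective on $H_1(\hat\Sigma)\otimes\mathcal O$, and its cokernel there has a square presentation. So we may replace $U$ by $U_0$.

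The group $U_0$ is $\bigoplus\mathbb Z/\alpha_i$ modulo at most one class, which is invariant up to sign and so has no effect. The map $\psi$ permutes the summands with signs. An orbit of length $s$ contributes $\mathcal O/(\alpha_i,\omega^s\mp1)$. Here $\omega^s\mp1$ is a unit or a rational integer. Hence $\operatorname{cl}(U_V)=0$.

**Step 5. Periodic pieces.**

Suppose that $\psi$ has order $r$. If $\omega^r\ne1$, then $U_V=0$. So assume $\omega^r=1$.

At the orbits with $(\varepsilon,B)=(1,-1)$, fill $V$ by solid tori along the slopes $\gamma$. The map $\psi$ extends periodically, and $U_V$ is unchanged. Now $V/\psi$ is an orientable orbifold whose singular set is a 1-manifold. Its boundary consists of tori and of $u$ spheres with four cone points.

Let $\Gamma$ be the orbifold group, and let $\chi:\Gamma\to\mathbb Z/r\to\mathcal O^\times$ be the character given by $\omega$. The homology of $\mathbb Z/r$ with coefficients $\mathcal O_\chi$ vanishes. So $U_V$ is $H_1(\Gamma;\mathcal O_\chi)$ modulo the remaining classes $\gamma$.

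Let $E$ be the exterior of the singular set. Its Euler characteristic is $-u$. Let $\partial_0E$ be the union of the boundary tori on which $\chi$ is trivial, and let $v$ be their number.

The group $\Gamma$ is $\pi_1E$ modulo powers of the meridians of the singular set. Such a relation has no effect on $H_1(E;\mathcal O_\chi)$ if $\chi$ is nontrivial on the meridian, or on a boundary torus containing it. After the filling, $\chi$ is nontrivial on the meridian of every singular arc. Therefore $U_V$ is the quotient of $H_1(E;\mathcal O_\chi)$ by at most $u+v$ elements.

Let $C_*$ be the cellular chain complex of $E$ with coefficients $\mathcal O_\chi$. Since $H_0=0$, the module $Z_1$ of 1-cycles is stably free, hence free. The boundary map and the tori of $\partial_0E$ give a map $C_3\oplus\mathcal O^v\to C_2$. Modulo a maximal ideal $\mathfrak p$, its kernel is
$$H_3(E,\partial_0E;\mathcal O_\chi/\mathfrak p)\cong H^0(E,\partial E-\partial_0E;\mathcal O_\chi/\mathfrak p)=0.$$
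So the map is split injective, and its cokernel is free.

This cokernel maps to $Z_1$ and presents $H_1(E;\mathcal O_\chi)$ with $u+v$ more generators than relations. Hence $U_V$ has a square presentation, and $\operatorname{cl}(U_V)=0$. Theorem 4.3 follows. ∎

**Proof of Theorem 4.3.1** Since $229$ divides $457+1$, the given data define a form. We have $T=\mathbb Z[\zeta_{229}]/\mathfrak P$ for a prime $\mathfrak P$.

The subfield $\mathbb Q(\sqrt{229})$ has class number 3, and its class group is generated by a prime over 3. The norm of $40+\sqrt{229}$ is $3\cdot457$. So 457 splits in this field into primes which are not principal. The relative norm of $\mathfrak P$ is the square of one of them, which is not principal either. Hence $\mathfrak P$ is not principal, and Theorem 4.3 applies. ∎

## 7. Further results

Theorems 4.2 and 4.3 together characterize the pairings of all fibered 2-knots in a large range. It includes every form on which $t$ has squarefree order.

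**Theorem 7.1** *Let $T\ne0$ be a form on which $t$ has order $n$. Suppose that for each prime $\ell$, either $\ell^2\nmid n$ or $T$ is an $\ell$-group. Then the following are equivalent.*

1. *$T$ is the pairing of a fibered 2-knot.*
2. *$T$ is the pairing of an $n$-twist-spun knot.*
3. *$\operatorname{Fitt}(T)\mathbb Z[\zeta_\ell]$ is principal for every prime $\ell$ dividing $n$.*

*All three hold if no prime factor of $n$ exceeds 151.*

**Proof** Zeeman's theorem and Theorem 4.3 give $(2)\Rightarrow(1)\Rightarrow(3)$.

Assume (3), and let $d\mid n$ be a power of $\ell$. If $T$ is an $\ell$-group, then $T\otimes R_d=0$. Otherwise $d=\ell$, and $\operatorname{Pic}R_\ell\to\operatorname{Pic}\mathbb Z[\zeta_\ell]$ is an isomorphism by Rim [12]. So $(*)$ holds, and Theorem 4.2 gives (2).

The ideal in (3) is self-conjugate and prime to $\ell$. So it is extended from the maximal real subfield. That field has class number one for $\ell\le151$ by Miller [10]. ∎

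## References

[1] M. Aschenbrenner, S. Friedl and H. Wilton, *3-manifold groups*, European Math. Soc., 2015.

[2] A. Conway, Invariants of 2-knots, arXiv:2210.17447.

[3] J. F. Davis, The homology of cyclic branched covers of $S^3$, Math. Ann. 301 (1995).

[4] S. Endo and T. Miyata, On a classification of the function fields of algebraic tori, Nagoya Math. J. 56 (1975).

[5] M. Farber, Duality in an infinite cyclic covering and even-dimensional knots, Math. USSR Izv. 11 (1977).

[6] A. Kawauchi, The first Alexander $\mathbb Z[\mathbb Z]$-modules of surface-links and of virtual links, Geom. Topol. Monogr. 14 (2008).

[7] M. Kervaire, Les nœuds de dimensions supérieures, Bull. Soc. Math. France 93 (1965).

[8] J. Levine, A characterization of knot polynomials, Topology 4 (1965).

[9] J. Levine, Knot modules. I, Trans. Amer. Math. Soc. 229 (1977).

[10] J. C. Miller, Real cyclotomic fields of prime conductor and their class numbers, Math. Comp. 84 (2015).

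[11] E. Ogasa, Link cobordism and the intersection of slice discs, Bull. London Math. Soc. 31 (1999).

[12] D. S. Rim, Modules over finite groups, Ann. of Math. 69 (1959).

[13] D. Ruberman, Doubly slice knots and the Casson–Gordon invariants, Trans. Amer. Math. Soc. 279 (1983).

[14] N. W. Stoltzfus, Isometries of inner product spaces and their geometric applications, in *Geometric topology* (Athens, Georgia, 1977), Academic Press, 1979.

[15] P. M. Strickland, *Twist-spun knots*, Ph.D. thesis, Durham University, 1984.

[16] B. Torrecillas and T. Weigel, Lattices and cohomological Mackey functors for finite cyclic $p$-groups, Adv. Math. 244 (2013).

[17] E. C. Zeeman, Twisting spun knots, Trans. Amer. Math. Soc. 115 (1965).
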